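\documentclass[a4paper,USenglish]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[most]{tcolorbox}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue}

\newcommand{\bigoh}{\mathcal{O}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Wone}{\textsf{W[1]}}
\newcommand{\LBM}{\textsc{Length-Bounded Multicut}}
\newcommand{\GMR}{\textsc{Graph Metric Repair}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\title{How to Repair Shortest-Path Metrics by Reweighting a Few Edges:\\ The Threshold Is Three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Upper and lower bounds on distances are consistent with a metric exactly when no lower bound exceeds the shortest-path distance in the graph of upper bounds.
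If $k$ of the measurements are wrong, can we restore consistency without trying all $n^{\bigoh(k)}$ sets of measurements?
This question contains \GMR{}, \LBM{}, and \textsc{Edge Multicut}, and its exact version is \Wone-hard in~$k$.

We determine how much accuracy must be given up to remove $k$ from the exponent.
For every $\varepsilon>0$, we give a randomized algorithm that edits at most $k$ measurements and meets all lower bounds up to a factor of $3+\varepsilon$, provided that $k$ edits suffice to meet them exactly.
It applies to all undirected graphs and to any number of lower bounds, and it runs in time $f(k,\varepsilon)\,n^{\bigoh(1)}$ for polynomially bounded integer weights.
The constant is optimal: for every factor below $3$, the task is \Wone-hard.
\end{abstract}

\section{Introduction}

Many experiments bound the distances between some pairs of points.
In molecular structure determination, for example, spectroscopy supplies upper bounds for nearby atoms, and the sizes of the atoms supply lower bounds.
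Upper bounds add up along paths.
The data are therefore consistent with the triangle inequality if and only if every lower bound is at most the corresponding distance in the graph whose edge weights are the upper bounds~\cite{DH88}.
A single upper bound that is too small creates a shortcut, and this shortcut can contradict many correct measurements.

Motivated by such errors, Bentert, Fomin, Golovach, and Ramanujan~\cite{BFGR26} recently asked whether $k$ changes of edge weights can move a shortest-path metric into a prescribed class, such as the Euclidean metrics.
They gave algorithms that use $2^{\bigoh(k^2)}n^{\bigoh(k)}$ operations, and they proved the Euclidean case \Wone-hard.
They also point out that the inferred distances need not be Euclidean even when all measurements are correct.
We study the condition that correct measurements always satisfy, namely consistency, and ask when it can be restored in time $f(k)\,n^{\bigoh(1)}$.

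To meet lower bounds, it is best to make an edited edge so long that no relevant path uses it.
Reweighting then amounts to deletion, and we arrive at the following problem.

\begin{tcolorbox}[colback=white,colframe=black,boxrule=0.5pt,arc=3pt]
\noindent\textbf{\LBM}

\smallskip
\noindent\textit{Input.} An undirected graph $G$ with nonnegative integer edge lengths, a set $D$ of \emph{editable} edges, a set of \emph{demands} $(s,t,L)$ with $s,t\in V(G)$ and $L$ a positive integer, and an integer $k$.

\smallskip
\noindent\textit{Task.} Find a set $F\subseteq D$ with $|F|\le k$ such that $\dist_{G-F}(s,t)\ge L$ for every demand $(s,t,L)$.
\end{tcolorbox}

We call such a set a \emph{solution}.
For $\alpha\ge1$, an \emph{$\alpha$-solution} is a set $F\subseteq D$ with $|F|\le k$ such that $\dist_{G-F}(s,t)\ge L/\alpha$ for every demand.
Only the lengths are relaxed; the budget stays the same.

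If all lengths are zero, then the problem is \textsc{Edge Multicut}, whatever the value of~$\alpha$.
In general, a solution need not disconnect anything.
For example, take an $s$-$t$-path of editable edges of length zero, and give each edge a noneditable parallel edge of length one.
Deleting $k$ edges raises the distance to~$k$, although each deletion gains only a $1/k$ fraction of this.
A constant-factor algorithm has to collect such small gains, and it has to use the same deletions for many demands at once.

\subsection{Our results}

Let $n$ be the total number of vertices, edges, and demands, and let $W\ge4$ bound all edge lengths and all numbers~$L$.
Our main result is the following.

\begin{theorem}\label{thm:main}
There is a computable function $f$ and a randomized algorithm that, given an instance of \LBM{} and a rational $\varepsilon>0$, runs in time
\[
 f(k,\varepsilon)\cdot n^{\bigoh(1)}\cdot(\log W)^{\bigoh(k^2)}
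\]
and either returns a $(3+\varepsilon)$-solution or reports failure.
If the instance has a solution, then the algorithm fails with probability at most~$1/2$.
\end{theorem}

The constants in the exponents are absolute.
Since $(\log W)^{\bigoh(k^2)}\le g(k)\cdot W$ for a computable~$g$, this is a fixed-parameter algorithm when the numbers are polynomially bounded or encoded in unary.

The theorem also covers data in which lower bounds may be wrong.
A \emph{measurement} is a pair of points $u,v$ together with integer bounds $0\le a\le b\le\infty$, and a pseudometric $d$ \emph{satisfies} it if $a\le d(u,v)\le b$.
The case $a=b$ is \GMR{}~\cite{FGRSV20}.
For a graph with positive integer weights, an \emph{$\alpha$-repair} replaces at most $k$ weights by positive numbers so that afterwards every edge weighs at most $\alpha$ times the distance between its endpoints.
\GMR{} asks for a $1$-repair.

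\begin{corollary}\label{cor:repair}
The following tasks can be solved with the time and probability bounds of Theorem~\ref{thm:main}.
\begin{enumerate}
\item Given measurements of which all but $k$ are satisfied by some pseudometric, find a pseudometric $d$ such that $a/(3+\varepsilon)\le d(u,v)\le b$ for all but $k$ of them.
\item Given a graph that has a $1$-repair, find a $(3+\varepsilon)$-repair.
\end{enumerate}
\end{corollary}

Our second theorem shows that the constant cannot be lowered.

\begin{theorem}\label{thm:hard}
Fix $1\le\alpha<3$.
It is \Wone-hard, parameterized by~$k$, to distinguish instances of \LBM{} that have a solution from instances that have no $\alpha$-solution.
This holds even if all lengths are in $\{0,1\}$ and all demands have $L\in\{2,3\}$.
It is also \Wone-hard to distinguish simple graphs that have a $1$-repair from those that have no $\alpha$-repair, even for polynomially bounded positive integer weights.
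\end{theorem}

Two limitations should be kept in mind.
The function $f$ grows very fast, because we use a meta-theorem for twin-width.
Moreover, our results concern consistency with some metric.
Consistency with points in a Euclidean space of fixed dimension is NP-hard to decide already for $k=0$~\cite{Saxe79}.

\subsection{Prior work on metric repair and length-bounded cuts}

\subparagraph{Metric repair.}
Fan, Gilbert, Raichel, Sonthalia, and Van Buskirk~\cite{FGRSV20} studied \GMR{} on general graphs.
They gave reductions from \textsc{Multicut} and \textsc{Length-Bounded Cut}, and a fixed-parameter algorithm for graphs without long induced cycles.
Their approximation algorithms relax the budget, by factors that depend on the violated cycles.
Etgar, Gilbert, and Tucker-Foltz~\cite{EGT26} study which restrictions on the graph make the problem tractable.
For complete distance matrices, fixed-parameter algorithms are known for editing to metrics~\cite{FGRSV20,BLL26}, to ultrametrics~\cite{FGM26}, and to Euclidean metrics of bounded dimension~\cite{BFGRS25}.
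Inconsistent complete data contain an inconsistent set of boundedly many points.
In a general graph, every violated path may have many edges.

\subparagraph{Multicuts and length-bounded cuts.}
\textsc{Edge Multicut} was shown to be fixed-parameter tractable by Marx and Razgon~\cite{MR14} and by Bousquet, Daligault, and Thomass\'e~\cite{BDT18}.
Theorem~\ref{thm:main} extends this from connectivity to distance, with a randomized algorithm.
With lengths, the exact problem is \Wone-hard already for one demand~\cite{GT11}; see~\cite{DK18} for structural parameters.
In polynomial time, no constant factor is achievable under the Unique Games Conjecture, even if the budget is also relaxed by a constant factor~\cite{Lee17}.
We know of no earlier fixed-parameter algorithm that achieves a constant factor on general graphs with an unbounded number of demands.

\subparagraph{Flow augmentation and twin-width.}
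Our algorithm builds on the work of Hatzel, Jaffke, Lima, Masa\v{r}\'ik, Pilipczuk, Sharma, and Sorge~\cite{HJL23} on \textsc{Directed Multicut} with three pairs.
They use flow augmentation~\cite{KKPW} to turn several cuts into choices on few paths.
They then use twin-width~\cite{BKTW22,BGO22} to make these choices coincide, after removing large grids by an irrelevant-vertex rule.
We adopt this framework.
Our contributions are the reduction from distances to boundedly many labels, and a metric argument that takes the place of the irrelevant-vertex rule.

\subsection{Our methods}

\paragraph*{From distances to labels}
By iterative compression~\cite{RSV04}, we may assume that every path that is too short passes through one of $k+1$ terminals.
A solution is then certified by the distances from these terminals.
We would like to round these distances to boundedly many values, but rounding errors accumulate along paths with many short edges.
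We therefore cover the unknown solution by random balls that are much farther apart than they are wide, and we round only inside the balls.
This succeeds with probability about $1/n$ and changes the distances from the terminals by a factor close to one.

\paragraph*{Sharing deletions}
With boundedly many labels, a certificate is a cut of bounded size in an auxiliary digraph.
Flow augmentation yields boundedly many paths, each of which contains one arc of this cut.
To stay within the budget, different paths must choose arcs that come from the same edge.
This can be arranged efficiently unless two paths order their common edges like the rows and the columns of a large grid.
Theorem~\ref{thm:hard} shows that such grids can encode cliques, so we cannot hope to discard their edges.

\paragraph*{Where the factor three comes from}
Instead, we show that every large grid contains an edge that one of the two paths may choose \emph{without paying for it}.
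We pass to a subgrid that fits into a ball of radius about~$r$ but is not concentrated in any smaller ball.
Any two of its edges are joined by a route of length about $2r$, and a small cut destroys only few of these routes.
For a typical edge of the subgrid, it follows that the labels jump by at most about $2r$ in total within distance $r$ of that edge.
A path must travel a distance of $r$ to reach the edge, and its label grows by at most about $r+2r$ on the way.
Leaving all such edges undeleted thus loses a factor of about three.
The loss does not depend on the number of these edges or on their radii.

\paragraph*{Hardness}
The reduction realizes the same geometry.
Cycles select edges of a clique, and each selection forces the deletion of two tokens.
Tokens are shared between cycles, so the budget suffices only for consistent selections.
The demand of a selected token has a path of length one, while the demands of the other tokens only have paths of length at least three.

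\section{Preliminaries}

Graphs may have parallel edges and edges of length zero.
Edges that are not editable are \emph{fixed}.
We write $[t]=\{1,\dots,t\}$, and $V(F)$ is the set of endpoints of an edge set~$F$.
The ball $B(v,r)$ consists of all vertices at distance at most $r$ from~$v$.
The distance to an edge of length zero is the distance to either of its endpoints.
We assume that $k\ge1$.
Throughout, $\eta$ is the reciprocal of a positive integer.

\subparagraph{Flow augmentation.}
A \emph{network} is a digraph with a source and a sink whose arcs are \emph{soft} (of capacity one) or \emph{hard} (of infinite capacity).
A \emph{cut} is a set of soft arcs that meets every path from the source to the sink.

\begin{proposition}[{Kim, Kratsch, Pilipczuk, and Wahlstr\"om~\cite[Theorem~1.2]{KKPW}}]\label{prop:aug}
Given a network $N$ and an integer $p$, one can compute in time $2^{\bigoh(p^4\log p)}|N|^{\bigoh(1)}$ a family of networks, each obtained from $N$ by adding hard arcs, such that every inclusion-minimal cut of $N$ of size at most $p$ is a minimum cut of one of them.
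\end{proposition}

\subparagraph{Grids.}
Let $X$ be a set with two linear orders $<$ and~$<'$.
An \emph{$M$-grid} in $X$ is a family of distinct elements $f_{ab}$, for $a,b\in[M]$, such that $f_{ab}<f_{a'b'}$ whenever $a<a'$, and $f_{ab}<'f_{a'b'}$ whenever $b<b'$.
We call $a$ the \emph{row} and $b$ the \emph{column} of~$f_{ab}$.
A \emph{subgrid} is obtained by keeping some rows and equally many columns.

We use two facts.
First, for all $M'$ and $\gamma>0$ there is a computable bound such that, for every larger~$M$, any $\gamma M^2$ elements of an $M$-grid contain an $M'$-subgrid~\cite{KST54}.
Second, one can find an $M$-grid, or decide that there is none, in fixed-parameter time in~$M$.
For this, apply the permutation pattern algorithm of Guillemot and Marx~\cite{GM14} to each pattern of length $M^2$ that forms a grid.

A partial bijection between two linearly ordered sets is a set of pairs that can be ordered by either coordinate.
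Its grids correspond to the grid minors of its matrix.

\begin{proposition}[{Hatzel et al.~\cite[Section~3]{HJL23}}]\label{prop:csp}
Consider $q$ variables with finite linearly ordered domains.
Suppose that we are given any number of constraints of the form $(x_i\le a)\lor(x_j\ge b)$, and for each pair of variables at most one further constraint, which is a partial bijection without an $M$-grid.
Then one can find a satisfying assignment, or decide that none exists, in fixed-parameter time in $q+M$.
\end{proposition}

\section{Distances as labelings with few values}\label{sec:reduction}

In this section, all editable edges have length zero and we are given a nonempty set $T$ of at most $k+1$ \emph{terminals}.
A \emph{rooted $\alpha$-solution} is a set $F\subseteq D$ with $|F|\le k$ such that
\[
 \dist_{G-F}(x,s)+\dist_{G-F}(x,t)\ge L/\alpha
\]
for every $x\in T$ and every demand $(s,t,L)$.
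Components without terminals and the demands that touch them play no role, so we remove them.
We reduce the search for a rooted solution to the following labeling problem.

\subsection{Labeling instances}

A \emph{labeling instance} consists of
\begin{itemize}
\item a graph $H$ with nonnegative rational lengths $\lambda$, and a set $D_H$ of editable edges of length zero;
\item a set $T\subseteq V(H)$ and, for each $x\in T$, a finite set $\Theta_x\ni0$ of nonnegative rationals; and
\item a rational number $R(u,v)$ for each ordered pair of vertices.
\end{itemize}
A \emph{labeling} consists of two functions $\psi_{x,1},\psi_{x,2}\colon V(H)\to\Theta_x\cup\{\infty\}$ for each $x\in T$ such that
\begin{itemize}
\item[(L1)] $\psi_{x,1}(x)=\psi_{x,2}(x)=0$;
\item[(L2)] each of the functions satisfies $\psi(v)\le\psi(u)+\lambda(uv)$ for every fixed edge $uv$, in both directions; and
\item[(L3)] $\psi_{x,1}(u)+\psi_{x,2}(v)\ge R(u,v)$ for all $u,v\in V(H)$.
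\end{itemize}
A labeling \emph{cuts} an editable edge if one of its functions has different values at the two endpoints.

The instance is \emph{$K$-bounded} if $|T|\le K$, each $|\Theta_x|\le K$, and $D_H$ is given as a union of at most $K$ \emph{classes} of the following kind.
A class comes with a vertex $z$ and a number $\Lambda\ge0$.
Every edge $e$ of the class satisfies $\dist_H(z,e)\le\Lambda$, and no vertex $v$ satisfies $0<\dist_H(v,e)<\Lambda/K$.

The next theorem is the core of the algorithm.
We prove it in Sections~\ref{sec:paths}--\ref{sec:algorithm}.

\begin{theorem}\label{thm:label}
Suppose that a $K$-bounded labeling instance has a labeling that cuts at most $k$ edges.
Then one can find, in fixed-parameter time in $K+k+1/\eta$, a set $F\subseteq D_H$ with $|F|\le k$ and a labeling such that
\begin{equation}\label{eq:goal}
 \psi_{x,1}(v),\ \psi_{x,2}(v)\le3(1+\eta)\dist_{H-F}(x,v)
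 \qquad\text{for all $x\in T$ and $v\in V(H)$.}
\end{equation}
\end{theorem}

The labeling that is returned may cut many more edges than those in~$F$.

\subsection{Covering a solution by well-separated balls}

Let $\tau(v)=\dist_G(v,T)$ and $\sigma=384k^2/\eta$.
The next lemma combines two standard devices from metric decompositions: a radius at which balls grow slowly, and a random order of the centers (see, for example,~\cite{MN07}).

\begin{lemma}\label{lem:balls}
A randomized polynomial-time algorithm outputs a number $\delta=(12\sigma)^{-a}$ with $a\in[2k^2]$ and a set of \emph{centers} such that the following hold for $\Delta_c=4\delta\tau(c)$ and $B_c=B(c,\Delta_c)$.
\begin{enumerate}
\item Distinct centers $c,c'$ satisfy $\dist_G(c,c')>\frac{\sigma}{8}\max\{\Delta_c,\Delta_{c'}\}$. In particular, the balls $B_c$ are disjoint.
\item Every terminal lies in a ball $B_c$ with $\Delta_c=0$.
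\item Each fixed set $Z$ of at most $k$ vertices is covered by the balls with probability at least $1/(2k^2n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $a\in[2k^2]$ and a linear order of $V(G)$ independently and uniformly at random.
A vertex $c$ is a center if it is the first vertex of $B(c,\sigma\delta\tau(c))$.

Let $c,c'$ be centers at distance~$d$, where $c$ comes first.
Then $d>\sigma\delta\tau(c')$.
Since $\tau(c)\le\tau(c')+d$ and $\sigma\delta\le1$, we also have $2d>\sigma\delta\tau(c)$.
This proves the first statement.
For a terminal~$x$, the first vertex of $B(x,0)$ is a center, which proves the second.

For the third, call $a$ \emph{good} if for all $z,z'\in Z$,
\[
 \dist_G(z,z')\notin\bigl(\delta\tau(z),12\sigma\delta\tau(z)\bigr]
 \quad\text{and}\quad
 |B(z,12\sigma\delta\tau(z))|\le n^{1/k}\,|B(z,\delta\tau(z))|.
\]
Each ordered pair of distinct vertices violates the first condition for at most one~$a$.
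Each $z$ violates the second for at most $k-1$ values of~$a$, because the product of the ratios of the ball sizes over all $a$ is at most~$n$.
Hence some $a\in[2k^2]$ is good.
Assume that we chose it.

Let $Z'\subseteq Z$ be maximal such that the balls $B(z,3\sigma\delta\tau(z))$ with $z\in Z'$ are disjoint.
For $z\in Z'$, the first vertex $c_z$ of this ball lies in $B(z,\delta\tau(z))$ with probability at least $n^{-1/k}$.
These events are independent, so all of them occur with probability at least~$1/n$.
Suppose they do.
Then $\tau(z)/2\le\tau(c_z)\le2\tau(z)$.
Hence $B(c_z,\sigma\delta\tau(c_z))\subseteq B(z,3\sigma\delta\tau(z))$, and $c_z$ is a center.

Let $z'\in Z$.
By maximality, there is a $z\in Z'$ whose distance $d$ from $z'$ satisfies
$d\le3\sigma\delta(\tau(z)+\tau(z'))\le3\sigma\delta(2\tau(z)+d)$.
As $3\sigma\delta\le1/4$, we get $d\le8\sigma\delta\tau(z)$.
Since $a$ is good, $d\le\delta\tau(z)$.
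Thus $\dist_G(c_z,z')\le2\delta\tau(z)\le\Delta_{c_z}$.
\end{proof}

\subsection{Constructing the labeling instance}

Apply Lemma~\ref{lem:balls}.
For a center~$c$, let $\rho_c$ be the largest power of two that is at most $\tau(c)$, and let $\rho_c=0$ if $\tau(c)=0$.
Then $4\delta\rho_c\le\Delta_c\le8\delta\rho_c$, and $\tau(v)\le4\rho_c$ for all $v\in B_c$.

A \emph{guess} consists of a set $J$ of at most $k$ powers of two in $[1,nW]$ and, for each terminal~$x$, a sequence $0=y^x_0<y^x_1<\dots<y^x_p$ with $p\le3k$ whose consecutive differences are integer powers of $1+\eta$ in $[1,nW]$.
There are $(\log(nW)/\eta)^{\bigoh(k^2)}$ guesses.
For each guess we build a labeling instance.

A ball $B_c$ is \emph{active} if $\rho_c\in J\cup\{0\}$.
The vertex set of $H$ is the union $U$ of the active balls.
An edge of $G$ is \emph{inner} if both endpoints lie in the same active ball $B_c$ and its length is at most~$\Delta_c$.
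We put all inner edges into $H$ with length zero, and $D_H$ is the set of editable inner edges.
Note that every editable edge with an endpoint in $U$ is inner.

Let $\ell=\dist_{G-D_H}$, and let $\pi(v)=6k\Delta_c$ for $v\in B_c$.
For all distinct $u,v\in U$ with $\ell(u,v)<\infty$, we add to $H$ a fixed edge, called a \emph{link}, of length
\[
 \ell(u,v)+\pi(u)+\pi(v).
\]
The set $\Theta_x$ consists of the numbers $y^x_i$ and, for each $\rho\in J$, of all nonnegative multiples of $\delta\rho$ within distance $5\rho$ of some~$y^x_i$.
Finally, $R(u,v)$ is the maximum of $0$ and the numbers
\[
 L/(1+\eta)-\ell(u,s)-\ell(v,t)
\]
over all demands $(s,t,L)$.

For $F\subseteq D_H$, the \emph{pieces} of $F$ are the components of the graph on $U$ formed by the inner edges outside~$F$.

\begin{lemma}\label{lem:pieces}
Let $F\subseteq D_H$ with $|F|\le k$.
\begin{enumerate}
\item An active ball $B_c$ consists of at most $k+1$ pieces, and any two vertices of one of these pieces have distance at most $5k\Delta_c$ in $G-F$.
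\item If $v\in V(G)$ is reachable from $x\in T$ in $G-F$, then some $u\in U$ satisfies
\[
 \dist_{H-F}(x,u)+\ell(u,v)\le(1+\eta)\dist_{G-F}(x,v).
\]
If $v\in U$, then we can take $u=v$.
\end{enumerate}
\end{lemma}

\begin{proof}
A shortest-path tree of $B_c$ rooted at $c$ consists of inner edges.
Deleting $F$ splits it into at most $k+1$ subtrees of diameter at most~$2\Delta_c$.
Each piece is a union of such subtrees joined by inner edges.
Its diameter is therefore at most $2(k+1)\Delta_c+k\Delta_c\le5k\Delta_c$.

For the second statement, let $P$ be a shortest $x$-$v$-path in $G-F$, let $|P|$ be its length, and let $u$ be its last vertex in~$U$.
We construct an $x$-$u$-walk in $H-F$ by repeating two moves.
First, we go at no cost inside the current piece to the last vertex of $P$ in that piece.
Then, unless we are at~$u$, we take the link to the next vertex of $P$ in~$U$.
The subpath replaced by this link contains no inner edge, and neither does the subpath from $u$ to~$v$.
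Hence the length of the walk plus $\ell(u,v)$ is at most $|P|$ plus the $\pi$-terms of the links.
The walk visits each piece at most once.
The $\pi$-terms thus sum to at most $2(k+1)\cdot6k\sum_c\Delta_c\le24k^2\sum_c\Delta_c$, where the sum is over the active balls that $P$ meets.

List these balls in the order of their first visits.
The first one contains $x$ and has radius zero.
If $B_c$ follows $B_{c'}$ in the list, then the part of $P$ between the two first visits has length at least
$\dist_G(c,c')-\Delta_c-\Delta_{c'}\ge\sigma\Delta_c/16$ by Lemma~\ref{lem:balls}.
So $\sum_c\Delta_c\le16|P|/\sigma$, and the $\pi$-terms sum to at most $\eta|P|$.
\end{proof}

\begin{lemma}\label{lem:reduction}
The constructed instances have the following properties.
\begin{enumerate}
\item Each of them is $K$-bounded for $K=48k^2/\delta$.
\item If a set $F\subseteq D_H$ with $|F|\le k$ and a labeling satisfy~\eqref{eq:goal}, then $F$ is a rooted $3(1+\eta)^3$-solution.
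\item If a rooted $1$-solution exists, then with probability at least $1/(2k^2n)$ one of the instances has a labeling that cuts at most $k$ edges.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{First statement.}
We have $|\Theta_x|\le(3k+1)(1+k(10/\delta+1))\le K$.
Classify each editable edge $e$ of an active ball $B_c$ by $\rho_c$ and by a terminal $z$ nearest to $e$ in~$G$.
This gives at most $(k+1)^2$ classes.
Put $\Lambda=8\rho_c$.
Lemma~\ref{lem:pieces} with $F=\emptyset$ gives $\dist_H(z,e)\le(1+\eta)4\rho_c\le\Lambda$.
All vertices of $B_c$ have distance zero from $e$ in~$H$.
A path that leaves $B_c$ uses a link of length at least $6k\Delta_c\ge\delta\Lambda\ge\Lambda/K$.

\emph{Second statement.}
Let $(s,t,L)$ be a demand, and let $x$ be a terminal from which $s$ and $t$ are reachable in $G-F$.
Let $u$ and $v$ be the vertices that Lemma~\ref{lem:pieces} provides for $s$ and~$t$.
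By (L3) and~\eqref{eq:goal},
\[
 \frac{L}{1+\eta}
 \le\psi_{x,1}(u)+\ell(u,s)+\psi_{x,2}(v)+\ell(v,t)
 \le3(1+\eta)^2\bigl(\dist_{G-F}(x,s)+\dist_{G-F}(x,t)\bigr).
\]

\emph{Third statement.}
Let $F^*$ be a rooted $1$-solution.
With probability at least $1/(2k^2n)$, the balls cover one endpoint of each edge of~$F^*$.
Assume this, and let $J$ consist of the nonzero values $\rho_c$ of these balls.
Then $F^*\subseteq D_H$, and so $\dist_{G-F^*}\le\ell$.

Fix $x\in T$ and let $\varphi(v)=\dist_{G-F^*}(x,v)$.
Call the at most $3k+1$ vertices of $T\cup V(F^*)$ \emph{anchors}, and let $0=z_0<\dots<z_p$ be the finite values of $\varphi$ on the anchors.
Consider the guess in which $y^x_i-y^x_{i-1}$ is $z_i-z_{i-1}$ rounded down to a power of $1+\eta$.
Let $g$ be the piecewise linear function with $g(z_i)=y^x_i$ and slope one after~$z_p$, and put $g(\infty)=\infty$.
All slopes of $g$ lie in $[1/(1+\eta),1]$.
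Hence $\tilde\varphi=g\circ\varphi$ satisfies, for all $u,v\in V(G)$,
\begin{equation}\label{eq:lip}
 \tilde\varphi(v)\ge\varphi(v)/(1+\eta)
 \qquad\text{and}\qquad
 \tilde\varphi(v)\le\tilde\varphi(u)+\dist_{G-F^*}(u,v).
\end{equation}

We define $\psi=\psi_{x,1}=\psi_{x,2}$ to be constant on each piece of~$F^*$.
On a piece of~$B_c$, its value is the maximum of $\tilde\varphi$ on that piece, rounded up to a multiple of~$\delta\rho_c$.
No rounding takes place if $\rho_c=0$ or if the maximum is infinite.
By Lemma~\ref{lem:pieces},
\begin{equation}\label{eq:round}
 \tilde\varphi(v)\le\psi(v)\le\tilde\varphi(v)+\pi(v)\qquad\text{for all $v\in U$.}
\end{equation}

We check that the finite values of $\psi$ lie in~$\Theta_x$.
Let $v\in B_c$ with $\varphi(v)<\infty$.
Follow a shortest path from $v$ to $T$ in $G$ until it meets an anchor.
This shows that $v$ is within distance $4\rho_c$ of an anchor in $G-F^*$.
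Since $\pi(v)\le48k\delta\rho_c\le\rho_c$, the value $\psi(v)$ is within $5\rho_c$ of some~$y^x_i$.
It therefore belongs to~$\Theta_x$, also when $\rho_c=0$.

Condition (L1) holds because $\pi(x)=0$.
Inner edges outside $F^*$ lie within pieces, so they satisfy (L2) and are not cut.
For a link~$uv$, inequalities~\eqref{eq:lip} and~\eqref{eq:round} give $\psi(v)\le\psi(u)+\ell(u,v)+\pi(v)$, which implies~(L2).
Finally, for a demand $(s,t,L)$ and $u,v\in U$,
\[
 \psi(u)+\ell(u,s)+\psi(v)+\ell(v,t)\ge\tilde\varphi(s)+\tilde\varphi(t)\ge L/(1+\eta).
\]
This is~(L3).
Doing this for every terminal gives a labeling that cuts only edges of~$F^*$.
\end{proof}

\section{Labelings as choices on few paths}\label{sec:paths}

From now until the end of the proof of Theorem~\ref{thm:label}, fix a $K$-bounded labeling instance.
Distances and balls refer to $H$ unless stated otherwise.
We use $\kappa$ for an index in $T\times\{1,2\}$.

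\subparagraph{The network.}
The network $N$ has a source, a sink, and a node $(\kappa,v,\theta)$ for each index $\kappa$ with terminal~$x$, each $v\in V(H)$, and each $\theta\in\Theta_x$.
This node stands for the statement $\psi_\kappa(v)\le\theta$.
For $\kappa=(x,1)$ we add the following arcs, where each edge $uv$ is used in both directions:
\begin{itemize}
\item a hard arc from the source to $(\kappa,x,0)$;
\item a hard arc from $(\kappa,v,\theta)$ to $(\kappa,v,\theta')$ whenever $\theta<\theta'$;
\item for each fixed edge $uv$ and each~$\theta$, a hard arc from $(\kappa,u,\theta)$ to $(\kappa,v,\theta')$, where $\theta'$ is the largest element of $\Theta_x$ with $\theta'\le\theta+\lambda(uv)$;
\item for each editable edge $uv$ and each~$\theta$, a soft arc from $(\kappa,u,\theta)$ to $(\kappa,v,\theta)$. We call it an arc of $uv$ of \emph{type} $(\kappa,\theta)$.
\end{itemize}
For $\kappa=(x,2)$ we add the same arcs reversed, with the sink in place of the source.
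Finally, we add a hard arc from $((x,1),u,\theta)$ to $((x,2),v,\theta')$ whenever $\theta+\theta'<R(u,v)$.

Call a node set $S$ \emph{closed} if it contains the source but not the sink and no hard arc leaves it.
Closed sets correspond bijectively to labelings via
\[
 \psi_{x,1}(v)=\min\{\theta:((x,1),v,\theta)\in S\},\qquad
 \psi_{x,2}(v)=\min\{\theta:((x,2),v,\theta)\notin S\},
\]
where $\min\emptyset=\infty$.
Indeed, the hard arcs express precisely monotonicity in $\theta$ and conditions (L1)--(L3).
An arc of $uv$ of type $(\kappa,\theta)$ leaves $S$ if and only if exactly one of $\psi_\kappa(u)$ and $\psi_\kappa(v)$ is at most~$\theta$.

\subparagraph{Path systems.}
A \emph{path system} consists of a network $N'$ obtained from $N$ by adding hard arcs, source--sink paths $P_1,\dots,P_q$ in $N'$ that share no soft arc, and a type $(\kappa_i,\theta_i)$ for each $i\in[q]$.
Let $x_i$ be the terminal of~$\kappa_i$, and let $\theta_i^+$ be the successor of $\theta_i$ in $\Theta_{x_i}\cup\{\infty\}$.

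The set $C_i$ of \emph{candidates} for $i$ consists of the editable edges that have an arc of type $(\kappa_i,\theta_i)$ on~$P_i$.
This arc is unique, since $P_i$ is a path.
We order $C_i$ by the relation $<_i$ that follows $P_i$ forwards if $\kappa_i=(x_i,1)$ and backwards if $\kappa_i=(x_i,2)$.
A tuple $(e_1,\dots,e_q)\in C_1\times\dots\times C_q$ is \emph{feasible} if the corresponding $q$ arcs form a cut of~$N'$.
After removing these arcs, the nodes reachable from the source form a closed set.
We call the corresponding labeling the \emph{labeling of the tuple}.

\begin{lemma}\label{lem:systems}
In fixed-parameter time in $k+K$, one can compute a family of path systems, each with $q\le2kK^2$, with the following property.
If some labeling cuts at most $k$ edges, then one of the systems has a feasible tuple with at most $k$ distinct entries.
\end{lemma}

\begin{proof}
Apply Proposition~\ref{prop:aug} to $N$ with $p=2kK^2$.
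In each resulting network whose maximum flow has value $q\le p$, compute $q$ flow paths and try all assignments of types to them.

The arcs that leave the closed set of the given labeling form a cut.
They are arcs of at most $k$ edges, with at most one arc per edge and type, so there are at most $p$ of them.
Let $Z$ be an inclusion-minimal cut among these arcs.
In one of the networks, $Z$ is a minimum cut and thus consists of one arc from each flow path.
For the correct types, $Z$ gives the required tuple.
\end{proof}

\begin{lemma}\label{lem:tuples}
The labeling of a feasible tuple $(e_1,\dots,e_q)$ has the following properties.
\begin{itemize}
\item[\upshape(P1)] If $f<_ie_i$, then $\psi_{\kappa_i}\le\theta_i$ at both endpoints of~$f$. If $f>_ie_i$, then $\psi_{\kappa_i}\ge\theta_i^+$ at both endpoints of~$f$.
\item[\upshape(P2)] If $uv$ is editable, $(\kappa,\theta)$ is a type, and $\psi_\kappa(u)\le\theta<\psi_\kappa(v)$, then $uv=e_i$ for some $i$ with $(\kappa_i,\theta_i)=(\kappa,\theta)$.
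\item[\upshape(P3)] If a $u$-$v$-path of length $d$ avoids $e_1,\dots,e_q$, then $\psi_\kappa(v)\le\psi_\kappa(u)+d$ for every~$\kappa$.
\end{itemize}
Moreover, for $q\ge1$ the feasible tuples are described by unary constraints and constraints of the first form in Proposition~\ref{prop:csp}, where each $C_i$ is ordered along~$P_i$.
These constraints can be computed in polynomial time.
\end{lemma}

\begin{proof}
For any tuple, call a node \emph{early} if it precedes the chosen arc on some~$P_i$, and \emph{late} if it follows the chosen arc on some~$P_i$.
After the chosen arcs are removed, early nodes are still reachable from the source and late nodes still reach the sink.
For a feasible tuple, the closed set therefore contains all early nodes and no late node.
This is~(P1).
Only chosen arcs leave the closed set, which gives~(P2).
Property (P3) follows from (P2) and~(L2).

The last statement is the encoding of minimum cuts used in~\cite{HJL23}.
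Let $u$ be a node of $P_i$ and $v$ a node of $P_j$, where $i=j$ is allowed.
Suppose that $N'$ has a path from $u$ to~$v$, possibly with no arcs, that uses no soft arc of $P_1,\dots,P_q$.
Then we require that the arc chosen on $P_i$ precedes $u$ or the arc chosen on $P_j$ follows~$v$.
If this constraint is violated, then $u$ is early and $v$ is late, so the tuple is not feasible.

Conversely, suppose that a source--sink path avoids the chosen arcs.
Let $u$ be its last early node, and let $v$ be its first late node from $u$ on.
An unchosen soft arc of some $P_i$ has two early ends or two late ends, so it cannot lie between $u$ and~$v$.
Hence a constraint is violated.
\end{proof}

\section{Large grids contain harmless edges}\label{sec:harmless}

Fix a path system.
We call a candidate $e\in C_i$ \emph{harmless for $i$} if, for every feasible tuple with $e_i=e$, there is a number $r$ with $0<r\le\dist(x_i,e)$ such that
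\begin{equation}\label{eq:harmless}
 \theta_i^+\le\theta_j+\dist(e_j,e)+(2+3\eta)r
 \qquad\text{for all $j$ with $\kappa_j=\kappa_i$ and $\dist(e_j,e)<r$.}
\end{equation}
We first show that harmless choices need not be paid for.

\begin{lemma}\label{lem:free}
Let $(e_1,\dots,e_q)$ be feasible, and let $F\subseteq D_H$ contain each $e_i$ that is not harmless for~$i$.
Then $F$ and the labeling of the tuple satisfy~\eqref{eq:goal}.
\end{lemma}

\begin{proof}
Put $\alpha=3+3\eta$.
Fix an index $\kappa$ with terminal~$x$, write $\psi=\psi_\kappa$, and let $P$ be an $x$-$v$-path in $H-F$.
Let $g_1,\dots,g_t$ be the editable edges along which $\psi$ strictly increases on~$P$, in this order.
Let $p_a$ be the length of the part of $P$ before~$g_a$, and let $l_a<h_a$ be the values of $\psi$ immediately before and after~$g_a$.
Put $p_0=h_0=0$.
Along every other edge of~$P$, the function $\psi$ increases by at most the length of the edge.
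Hence
\begin{equation}\label{eq:between}
 l_a\le h_{a-1}+p_a-p_{a-1},
\end{equation}
and it suffices to prove that $h_a\le\alpha p_a$ for all~$a$.
We use induction on~$a$.

Let $a\ge1$.
Apply (P2) to $g_a$ and the largest element of $\Theta_x$ below~$h_a$.
This gives an $i$ with $e_i=g_a$, $\kappa_i=\kappa$, and $\theta_i^+=h_a$.
Since $g_a\notin F$, it is harmless for~$i$.
Let $r$ be as in the definition, so that $0<r\le p_a$.
Let $b$ be the least index with $p_b>p_a-r$.
Then $1\le b\le a$ and $r\le p_a-p_{b-1}$.

By (P2), there is a $j$ with $e_j=g_b$, $\kappa_j=\kappa$, and $\theta_j=l_b$.
We have $\dist(e_j,g_a)\le p_a-p_b<r$.
Now \eqref{eq:harmless}, \eqref{eq:between}, and the induction hypothesis give
\[
 h_a\le l_b+(p_a-p_b)+(\alpha-1)r
 \le h_{b-1}+\alpha(p_a-p_{b-1})\le\alpha p_a.\qedhere
\]
\end{proof}

The definition of harmlessness refers to all feasible tuples.
The next lemma finds a harmless edge without examining any of them.

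\begin{lemma}\label{lem:grid}
There is a computable $M=M(q,K,\eta)$ with the following property.
Given $i\ne i'$ and an $M$-grid in $C_i\cap C_{i'}$ with respect to $<_i$ and $<_{i'}$, one can find, in fixed-parameter time in $q+K+1/\eta$, an edge of the grid and an index in $\{i,i'\}$ for which this edge is harmless.
\end{lemma}

\begin{proof}
Let $\nu=q/\eta+1$ and $m=30\nu qK$, and let $h$ be an integer with $(1+\eta)^h>K$.
Choose multiples $M=M_0>M_1>\dots>M_{h+1}$ of $m$ such that any $1/m^2$ fraction of an $M_a$-grid contains an $M_{a+1}$-subgrid.

\emph{Step 1: Choosing a radius.}
We find an $mb$-subgrid for some integer $b\ge1$, a vertex~$z$, and a number $r\ge0$ such that
\begin{itemize}
\item[(a)] all edges of the subgrid are within distance $(1+\eta)r$ of~$z$; and
\item[(b)] if $r>0$, then every ball of radius $r$ contains at most $b^2$ edges of the subgrid.
\end{itemize}
One of the at most $K$ classes contains an $M_1$-subgrid.
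Let $z$ and $\Lambda$ be the vertex and the number of this class.
If $\Lambda=0$, then we are done with $r=0$.
Otherwise, suppose that we have an $M_a$-subgrid within distance $\Lambda(1+\eta)^{1-a}$ of a vertex~$z$, starting with $a=1$.
Put $r=\Lambda(1+\eta)^{-a}$ and $b=M_a/m$.
If (b) holds, then we are done.
If not, some ball of radius $r$ contains a $1/m^2$ fraction of the subgrid.
We pass to an $M_{a+1}$-subgrid in this ball and replace $z$ by the center of the ball.
If we reach $a=h+1$, then all distances from $z$ to the subgrid are smaller than $\Lambda/K$ and hence zero.
In this case we take $r=0$.

From now on, ``the grid'' means this subgrid.

\emph{Step 2: Finding routes across the grid.}
Fix an endpoint $v_f$ of each grid edge~$f$, and take a shortest-path tree of $H$ rooted at~$z$.
Sort the grid edges by the positions of the vertices $v_f$ in a depth-first preorder of the tree.
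Split the sorted list into \emph{blocks} of $2b^2$ consecutive edges; this is possible since $m$ is even.
The \emph{span} of a block is the smallest subtree that contains its vertices~$v_f$.
By~(a), any two of these vertices are joined in the span by a path of length at most $2(1+\eta)r$.

Each edge of $H$ lies in the spans of at most two blocks.
Indeed, the grid edges $f$ with $v_f$ below a given tree edge form an interval of the list.
The tree edge lies in the span of a block only if the block has elements both inside and outside this interval.

Group the rows into $m$ \emph{strips} of $b$ consecutive rows, and do the same for the columns.
Call $f$ \emph{row-good} if its block contains an edge in a later row strip, and \emph{column-good} if its block contains an edge in a later column strip.
The edges of a block that are neither all lie in one row strip and in one column strip, so there are at most $b^2$ of them.
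Hence at least half of the $m^2b^2$ edges are good in one of the two senses.
After exchanging $i$ and $i'$ if necessary, at least a quarter of the edges are row-good.
Some row strip then contains a set $Y$ of at least $mb^2/4$ row-good edges.
By the definition of a grid,
\begin{equation}\label{eq:later}
 \text{for all $e,f\in Y$, the block of $f$ contains an edge $f'>_ie$.}
\end{equation}

\emph{Step 3: Choosing the edge.}
We define $\nu$ \emph{keys} on~$Y$.
The first key of $f$ is $f$ itself, compared by~$<_i$.
For $j\in[q]$ and $s\in[1/\eta]$, the $(j,s)$-key of $f$ is the $<_j$-smallest candidate in $C_j$ within distance $s\eta r$ of~$f$.
It is compared by~$<_j$, and it is $\infty$ if there is no such candidate.

For each key, sort $Y$ in increasing order of that key, breaking ties arbitrarily, and mark the first $6qb^2$ edges.
If $r>0$, also mark the edges within distance $r$ of~$x_i$.
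By~(b), at most $6\nu qb^2+b^2<mb^2/4$ edges are marked.
We output an unmarked edge $e\in Y$ and the index~$i$.

\emph{Step 4: The edge is harmless.}
Consider a feasible tuple with $e_i=e$, and let $\psi$ be the function $\psi_{\kappa_i}$ of its labeling.
Call $f\in Y$ \emph{clean} if the span of its block avoids $e_1,\dots,e_q$ and, in case $r>0$, we have $\dist(f,e_j)>r$ for all $j\in[q]$.
The first condition excludes at most $2q\cdot2b^2$ edges, and by~(b) the second excludes at most~$qb^2$.
So at most $5qb^2$ edges are not clean.
As $e$ is unmarked, for each key there is a clean edge $f\ne e$ whose key is at most that of~$e$.

Every clean edge $f$ satisfies
\begin{equation}\label{eq:clean}
 \theta_i^+\le\psi(v_f)+2(1+\eta)r.
\end{equation}
To see this, take $f'$ from~\eqref{eq:later}.
Then $\psi(v_{f'})\ge\theta_i^+$ by~(P1), and (P3) applies to the path from $v_f$ to $v_{f'}$ in the span.

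Suppose that $r=0$.
The first key gives a clean edge $f<_ie$.
Then $\psi(v_f)\le\theta_i$ by~(P1), which contradicts~\eqref{eq:clean}.
So in this case no feasible tuple has $e_i=e$, and $e$ is harmless vacuously.

Suppose that $r>0$.
Then $\dist(x_i,e)>r$, because $e$ is unmarked.
Let $j$ satisfy $\kappa_j=\kappa_i$ and $\dist(e_j,e)<r$.
Let $s$ be the least positive integer with $s\eta r\ge\dist(e_j,e)$, and note that $s\le1/\eta$.
The $(j,s)$-key of $e$ is at most~$e_j$.
Hence there is a clean edge $f$ whose $(j,s)$-key $g$ satisfies $g\le_je_j$.
We have $\dist(f,g)\le s\eta r\le r$.
Since $f$ is clean, it follows that $g\ne e_j$ and that a shortest path from $g$ to $v_f$ avoids $e_1,\dots,e_q$.
By (P1) and~(P3),
\[
 \psi(v_f)\le\theta_j+s\eta r\le\theta_j+\dist(e_j,e)+\eta r.
\]
Together with~\eqref{eq:clean}, this gives~\eqref{eq:harmless}.
\end{proof}

\section{Reweighting with the exact budget}\label{sec:algorithm}

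We first solve the labeling problem and then derive the main results.

\begin{proof}[Proof of Theorem~\ref{thm:label}]
We process each path system from Lemma~\ref{lem:systems}.
If $q=0$ and the empty tuple is feasible, then we return $F=\emptyset$ and the labeling of this tuple, which is correct by Lemma~\ref{lem:free}.
Assume that $q\ge1$, and let $M$ be as in Lemma~\ref{lem:grid}.

Start with $A_i=C_i$ for all~$i$.
As long as $A_i\cap A_{i'}$ contains an $M$-grid for some $i\ne i'$, apply Lemma~\ref{lem:grid}.
It returns an edge that is harmless for one of the two indices, say~$i$, and we remove this edge from~$A_i$.
The path system is not changed, so edges removed earlier remain harmless.
After at most $q|D_H|$ rounds, no set $A_i\cap A_{i'}$ contains an $M$-grid, and every edge of $C_i\setminus A_i$ is harmless for~$i$.

Next, we try every set $I\subseteq[q]$ and every partition of $I$ into at most $k$ parts.
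We search for a feasible tuple such that $e_i\in A_i$ for $i\in I$, $e_i\in C_i\setminus A_i$ for $i\notin I$, and $e_i=e_{i'}$ whenever $i$ and $i'$ lie in the same part.
Each equality is a partial bijection without an $M$-grid, and reversing an order does not affect this.
By Lemma~\ref{lem:tuples} and Proposition~\ref{prop:csp}, the search takes fixed-parameter time.

If it finds a tuple, then we return the labeling of the tuple and $F=\{e_i:i\in I\}$.
We have $|F|\le k$, and Lemma~\ref{lem:free} gives~\eqref{eq:goal}.
Finally, some search succeeds.
Take the tuple promised by Lemma~\ref{lem:systems}, let $I=\{i:e_i\in A_i\}$, and partition $I$ according to the value of~$e_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\eta=1/\lceil21/\varepsilon\rceil$ and $\alpha=3(1+\eta)^3\le3+\varepsilon$.
Subdivide each editable edge into an editable edge of length zero and a fixed edge of the original length.
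This gives an equivalent instance and increases $n$ by a constant factor.

Let $D=\{d_1,\dots,d_t\}$ and $G_i=G-\{d_{i+1},\dots,d_t\}$ for $0\le i\le t$.
Suppose that $G$ has a solution.
Its restriction to $G_i$ is a solution for~$G_i$, and in particular $\emptyset$ is a solution for~$G_0$.
We compute $\alpha$-solutions for $G_1,\dots,G_t=G$ in turn.

Given an $\alpha$-solution $X$ for $G_{i-1}$, let $T$ consist of one endpoint of each edge in $X\cup\{d_i\}$.
For every demand $(s,t',L)$, each $s$-$t'$-path of length less than $L/\alpha$ in $G_i$ meets~$T$.
Hence every rooted $\alpha$-solution for $G_i$ is an $\alpha$-solution.
Conversely, every solution is a rooted $1$-solution by the triangle inequality.

We construct the labeling instances of Section~\ref{sec:reduction} for $G_i$ and~$T$, and we run the algorithm of Theorem~\ref{thm:label} on each of them.
By Lemma~\ref{lem:reduction}, this yields a rooted $\alpha$-solution with probability at least $1/(2k^2n)$.
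With $\lceil2k^2n\ln(2n)\rceil$ independent repetitions, the step fails with probability at most $1/(2n)$.
Thus all steps succeed with probability at least~$1/2$.
We verify the final set by a shortest-path computation before returning it.

The bound $K$ depends only on $k$ and~$\eta$, and the numbers in each labeling instance have encoding length polynomial in $k$, $1/\eta$, and $\log(nW)$.
Each repetition considers $(\log(nW)/\eta)^{\bigoh(k^2)}$ guesses.
Since $(\log n)^{\bigoh(k^2)}\le g(k)\cdot n$ for a computable~$g$, the running time is as claimed.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:repair}]
Let $W$ bound all finite numbers in the input.
We build a graph on the given points.
For each measurement on $u,v$ with bounds $a,b$, we do the following.
If $b<\infty$, we add an editable edge $uv$ of length~$b$.
If $a>0$, we add a new vertex~$u'$, an editable edge $uu'$ of length zero, and the demand $(u',v,a)$.

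Suppose that a pseudometric $d^*$ violates at most $k$ measurements.
For each of them, delete its edge $uv$ if $d^*(u,v)>b$, and delete its edge $uu'$ if $d^*(u,v)<a$.
The remaining distances between the given points are at least~$d^*$, so this is a solution.
Theorem~\ref{thm:main} gives a $(3+\varepsilon)$-solution~$F$.
The pseudometric $d=\min\{\dist_{G-F},W\}$ then meets the stated bounds for each measurement that has no edge in~$F$.
This proves the first part.

For the second part, use the measurement $a=b=w(uv)$ for each edge $uv$ of weight $w(uv)$.
The shortest-path metric of a $1$-repair satisfies all but $k$ of these measurements.
Compute $d$ as above, and give each of the at most $k$ exceptional edges $uv$ the weight $d(u,v)\ge1$.
Now every edge $uv$ has a weight between $d(u,v)$ and $(3+\varepsilon)d(u,v)$.
All distances are therefore at least~$d$, and we have a $(3+\varepsilon)$-repair.
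\end{proof}

\section{W[1]-hardness for every factor below three}

We reduce from \textsc{Multicolored Clique}, which is \Wone-hard in the number of colors~\cite{CFK15}.
The input is a graph with color classes $V_1,\dots,V_\ell$, and the question is whether it has a clique with one vertex in each class.
We may assume that there are at least two edges between any two classes.
As in hardness proofs for directed multicuts~\cite{PW18}, consistency is enforced by making several demands share their deletions.

\begin{proposition}\label{prop:hard}
In polynomial time, one can construct an instance of \LBM{} with $k=\bigoh(\ell^4)$, lengths in $\{0,1\}$, and $L\in\{2,3\}$ such that the following hold.
If a multicolored clique exists, then there is a solution.
Otherwise, for every $F\subseteq D$ with $|F|\le k$, some demand $(s,t,L)$ satisfies $\dist_{G-F}(s,t)\le L/3$.
\end{proposition}

\begin{proof}
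Let $\beta=\ell+\binom{\ell}{2}$.
For each vertex or edge $o$ of the input graph, create a \emph{token}.
It consists of two vertices $s_o$ and $u_o$ joined by an editable edge of length zero.

For each ordered pair $(p,p')$ of distinct colors, list the edges between $V_p$ and $V_{p'}$ as $g_1,\dots,g_N$, so that edges with the same endpoint in $V_p$ are consecutive.
Create a new cycle $c_0,\dots,c_{2N-1}$, with indices modulo~$2N$.
Consecutive vertices are joined by a \emph{bundle} of $\beta+1$ parallel editable edges of length zero.
For each $j\in[N]$, add the demand $(c_j,c_{N+j},2)$.
Moreover, for $o=g_j$ and for $o$ the endpoint of $g_j$ in~$V_p$, add a fixed edge $u_oc_{j-1}$ of length one and the demand $(s_o,c_{N+j},3)$.
The budget is
\[
 k=2(\beta+1)\ell(\ell-1)+\beta.
\]

We say that a cycle is \emph{split at} $y\in[N]$ if exactly the bundles $c_{y-1}c_y$ and $c_{N+y-1}c_{N+y}$ are completely deleted.
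Two arcs of the cycle remain.
For $j\in[N]$, the arc that contains $c_0$ contains $c_{j-1}$ if and only if $j\le y$, and it contains $c_{N+j}$ if and only if $j\ge y$.

Suppose that a multicolored clique exists.
Split each cycle at the position $y$ of its clique edge, and delete the $\beta$ token edges of the vertices and edges of the clique.
Edges of length one join a token to a cycle, and edges of length zero stay within one token or one cycle.
So paths between cycle vertices have even length, and paths from a token to a cycle have odd length.
The vertices $c_j$ and $c_{N+j}$ lie in different arcs and hence have distance at least two.

Consider a demand $(s_o,c_{N+j},3)$.
If $o$ belongs to the clique, then $s_o$ is isolated.
Otherwise, a path of length one would use an edge $u_oc_{j'-1}$ to the same cycle, with $c_{j'-1}$ in the same arc as~$c_{N+j}$.
The positions associated with $o$ in this cycle form an interval that contains $j$ and $j'$ but not~$y$.
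So $j$ and $j'$ are both smaller than $y$ or both larger than~$y$.
In either case, $c_{j'-1}$ and $c_{N+j}$ lie in different arcs.
The distance is therefore at least three, and we have a solution.

Conversely, suppose that $|F|\le k$ and every demand has distance greater than $L/3$ in $G-F$.
No pair $c_j,c_{N+j}$ has distance zero, so $F$ contains at least two complete bundles of each cycle.
This leaves a budget of at most~$\beta$, which is too small for a further bundle.
An arc with more than $N$ vertices contains such a pair.
Hence each cycle is split at some position~$y$, and we say that it selects~$g_y$.

The vertices $c_{y-1}$ and $c_{N+y}$ lie in the same arc.
So $F$ contains the token edges of $g_y$ and of its endpoint in~$V_p$, since otherwise a demand with $L=3$ would have a path of length one.
Thus $F$ contains a token edge for each color and for each unordered pair of colors.
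By the budget, it contains exactly one for each.
The cycles for $(p,p')$ and $(p',p)$ therefore select the same edge, and this edge joins the vertices of $V_p$ and $V_{p'}$ whose token edges are in~$F$.
These $\ell$ vertices form a multicolored clique.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
The statement on \LBM{} follows from Proposition~\ref{prop:hard}.
For \GMR{}, we start from the same instance and choose the least integer $\mu>9\alpha n/(3-\alpha)$.
Replace each vertex by a clique on $k+3$ vertices with unit weights.
Between the corresponding cliques, represent each editable edge by one edge of weight~$1$, each fixed edge by $k+1$ edges of weight~$\mu$, and each demand $(s,t,L)$ by $k+1$ edges of weight~$L\mu$.
Any two cliques receive at most $k+1$ edges, so we can make the graph simple.

Suppose that $F$ is a solution, and remove the edges that represent it.
We claim that every remaining edge is a shortest path.
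This is clear for weight one.
Edges of weight $\mu$ or $3\mu$ join the token side to the cycle side, and all other edges stay on one side.
If an edge of weight $i\mu$ had a shorter path between its endpoints, then by parity the edges of weight at least $\mu$ on that path would weigh at most $(i-2)\mu$ in total.
This is impossible for $i=1$.
For $i\in\{2,3\}$, the path would use no edge that represents a demand.
It would thus give a walk in $G-F$ that violates a demand, a contradiction.
Now give each removed edge, as its weight, the minimum of $3\mu$ and the distance between its endpoints in the remaining graph.
This is a $1$-repair.

Suppose that there is no multicolored clique, and let $X$ be any set of at most $k$ changed edges.
Let $F$ be the set of editable edges represented in~$X$.
By Proposition~\ref{prop:hard}, some demand $(s,t,L)$ has a path of length at most $L/3$ in $G-F$.
Some edge $e\notin X$ represents this demand.
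After the removal of~$X$, each clique has diameter at most two and each fixed edge is still represented.
So the endpoints of $e$ are joined by a path of unchanged edges of weight at most $L\mu/3+3n$.
By the choice of~$\mu$, we have $\alpha(L\mu/3+3n)<L\mu$.
Hence there is no $\alpha$-repair.
\end{proof}

\section{Conclusion}

If $k$ edits suffice to make a set of distance bounds consistent, then $k$ edits that make them consistent up to a factor of $3+\varepsilon$ can be found in fixed-parameter time for polynomially bounded weights.
Every factor below three is \Wone-hard.
Our proofs leave open the factor of exactly three, and whether the term $(\log W)^{\bigoh(k^2)}$ can be avoided for weights encoded in binary.
It would also be interesting to know whether the threshold drops when the true configuration has low dimension.
Our reduction uses many tokens at equal distances from each other, and a molecule or a sensor network has no room for them.

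\begin{thebibliography}{99}

\bibitem{BLL26}
S.~Bandyapadhyay, W.~Lochet, D.~Lokshtanov, S.~Saurabh, C.~Sonar, V.~Surianarayanan, and J.~Xue.
How to fix a broken metric: A linear kernel, tight bounds, and tree metrics.
arXiv:2610.07690, 2026.

\bibitem{BFGR26}
M.~Bentert, F.~V. Fomin, P.~A. Golovach, and M.~S. Ramanujan.
How to make shortest-path metrics Euclidean by reweighting a few edges.
arXiv:2611.37591, 2026.

\bibitem{BFGRS25}
M.~Bentert, F.~V. Fomin, P.~A. Golovach, M.~S. Ramanujan, and S.~Saurabh.
When distances lie: Euclidean embeddings in the presence of outliers and distance violations.
In \emph{SoCG}, 2025. arXiv:2503.19093.

\bibitem{BGO22}
\'E.~Bonnet, U.~Giocanti, P.~Ossona de Mendez, P.~Simon, S.~Thomass\'e, and S.~Toru\'nczyk.
Twin-width IV: Ordered graphs and matrices.
In \emph{STOC}, 2022. arXiv:2102.03117.

\bibitem{BKTW22}
\'E.~Bonnet, E.~J. Kim, S.~Thomass\'e, and R.~Watrigant.
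Twin-width I: Tractable FO model checking.
\emph{J. ACM}, 69(1), 2022.

\bibitem{BDT18}
N.~Bousquet, J.~Daligault, and S.~Thomass\'e.
Multicut is FPT.
\emph{SIAM J. Comput.}, 47(1), 2018.

\bibitem{CFK15}
M.~Cygan, F.~V. Fomin, \L.~Kowalik, D.~Lokshtanov, D.~Marx, M.~Pilipczuk, M.~Pilipczuk, and S.~Saurabh.
\emph{Parameterized Algorithms}. Springer, 2015.

\bibitem{DH88}
A.~W.~M. Dress and T.~F. Havel.
Shortest-path problems and molecular conformation.
\emph{Discrete Appl. Math.}, 19, 1988.

\bibitem{DK18}
P.~Dvo\v{r}\'ak and D.~Knop.
Parameterized complexity of length-bounded cuts and multicuts.
\emph{Algorithmica}, 80, 2018.

\bibitem{EGT26}
A.~Etgar, A.~C. Gilbert, and J.~Tucker-Foltz.
Structural tractability frontiers for metric repair.
arXiv:2607.29649, 2026.

\bibitem{FGRSV20}
C.~Fan, A.~C. Gilbert, B.~Raichel, R.~Sonthalia, and G.~Van Buskirk.
Generalized metric repair on graphs.
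In \emph{SWAT}, 2020. arXiv:1908.08411.

\bibitem{FGM26}
F.~V. Fomin, P.~A. Golovach, and Y.~H. More.
Ultrametric violation distance: Polynomial kernel and FPT algorithm.
arXiv:2608.09546, 2026.

\bibitem{GT11}
P.~A. Golovach and D.~M. Thilikos.
Paths of bounded length and their cuts: Parameterized complexity and algorithms.
\emph{Discrete Optim.}, 8(1), 2011.

\bibitem{GM14}
S.~Guillemot and D.~Marx.
Finding small patterns in permutations in linear time.
In \emph{SODA}, 2014.

\bibitem{HJL23}
M.~Hatzel, L.~Jaffke, P.~T. Lima, T.~Masa\v{r}\'ik, M.~Pilipczuk, R.~Sharma, and M.~Sorge.
Fixed-parameter tractability of Directed Multicut with three terminal pairs parameterized by the size of the cutset: Twin-width meets flow-augmentation.
In \emph{SODA}, 2023. arXiv:2207.07425.

\bibitem{KKPW}
E.~J. Kim, S.~Kratsch, M.~Pilipczuk, and M.~Wahlstr\"om.
Flow-augmentation I: Directed graphs.
arXiv:2111.03450. Preliminary version in \emph{STOC}, 2022.

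\bibitem{KST54}
T.~K\H{o}v\'ari, V.~T. S\'os, and P.~Tur\'an.
On a problem of K.~Zarankiewicz.
\emph{Colloq. Math.}, 3, 1954.

\bibitem{Lee17}
E.~Lee.
Improved hardness for cut, interdiction, and firefighter problems.
In \emph{ICALP}, 2017.

\bibitem{MR14}
D.~Marx and I.~Razgon.
Fixed-parameter tractability of multicut parameterized by the size of the cutset.
\emph{SIAM J. Comput.}, 43(2), 2014.

\bibitem{MN07}
M.~Mendel and A.~Naor.
Ramsey partitions and proximity data structures.
\emph{J. Eur. Math. Soc.}, 9(2), 2007.

\bibitem{PW18}
M.~Pilipczuk and M.~Wahlstr\"om.
Directed multicut is W[1]-hard, even for four terminal pairs.
\emph{ACM Trans. Comput. Theory}, 10(3), 2018.

\bibitem{RSV04}
B.~Reed, K.~Smith, and A.~Vetta.
Finding odd cycle transversals.
\emph{Oper. Res. Lett.}, 32(4), 2004.

\bibitem{Saxe79}
J.~B. Saxe.
Embeddability of weighted graphs in $k$-space is strongly NP-hard.
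In \emph{17th Allerton Conference on Communication, Control, and Computing}, 1979.

\end{thebibliography}

\end{document}
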